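\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bard}{\overline{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{\scshape A short proof of the phase transition\\ for percolation of product graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lichev proved that percolation on a Cartesian product of many graphs with bounded degrees and polynomially small isoperimetric constants has a sharp threshold for the giant component. We give a short, self-contained proof. The supercritical case rests on two elementary lemmas that hold in arbitrary graphs: a comparison of percolation at two parameters, and a greedy form of sprinkling. The proof gives the optimal lower bound on the density of the giant, and it applies to isoperimetric constants as small as $e^{-o(n)}$, where $n$ is the number of factors.
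\end{abstract}

\hspace{1em}Keywords: giant component, product graph, percolation, duality, sprinkling

\hspace{1em}MSC Class: 05C76, 05C80, 60K35

\section{Introduction}

Erd\H{o}s and R\'enyi~\cite{ER} discovered that a random graph acquires a component of linear order when its average degree passes $1$. For random subgraphs of the hypercube, the subcritical half of this statement is due to Erd\H{o}s and Spencer~\cite{ES} and the supercritical half to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, see also~\cite{BKL}. The argument of~\cite{AKS} has been the model for most later work. One shows that many vertices lie in large components and that almost every vertex is close to such a component, and then one merges the large components by sprinkling a few extra edges.

Lichev~\cite{Lic} extended the phase transition to Cartesian products of $n$ graphs with bounded degrees and isoperimetric constants at least $n^{-\gamma}$. The factors may be irregular and arbitrarily large. Diskin, Erde, Kang and Krivelevich~\cite{DEKK1} then found the asymptotic order of the giant, proved that it is unique, and allowed isoperimetric constants down to $n^{-n^{1/4}}$. Both proofs build large components by an induction, each step of which uses disjoint subproducts and a new round of exposure. Collares, Doolittle and Erde~\cite{CDE} later introduced a search algorithm that finds larger components, and suggested that it should bring the isoperimetric assumption closer to $2^{-\Theta(n)}$.

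More direct arguments are known for regular graphs. Krivelevich~\cite{Kri} gave a short proof for the hypercube, and Diskin and Krivelevich~\cite{DK} treated regular graphs under assumptions on expansion alone. In both papers, components grow because small sets have nearly the largest possible edge boundary. We use this idea as well.

The aim of this note is a simpler proof of Lichev's theorem in its full generality. We keep the outline of~\cite{AKS}, but we need no induction on the order of the components, no percolation on subproducts, no branching processes or tree counting, no martingale concentration and no union bound over partitions. Apart from Markov's and Jensen's inequalities, the only result used without proof is Hoeffding's inequality.

\subsection{Notation and terminology}

All graphs are finite. Let $H$ be a graph and $A\subseteq V(H)$. We write $e(A)$ for the number of edges inside $A$, and $\partial A$ for the set of edges with exactly one endvertex in $A$. The set $A$ is \emph{dominating} if every vertex outside $A$ has a neighbour in $A$. We denote by $\Delta(H)$ the maximum degree of $H$, by $L_1(H)$ the order of its largest component, and by
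\[
i(H)=\min\big\{|\partial A|/|A| : A\subseteq V(H),\ 1\le |A|\le |V(H)|/2\big\}
\]
its \emph{isoperimetric constant}. In the random spanning subgraph $H_p$, the edges of $H$ are present (\emph{open}) independently with probability $p$.

The \emph{Cartesian product} $G_1\square\cdots\square G_n$ has vertex set $V(G_1)\times\dots\times V(G_n)$. Two vertices are adjacent if they differ in a single coordinate $j$ and their $j$-th coordinates are adjacent in $G_j$. Asymptotics are as $n\to\infty$, and \emph{a.a.s.} means with probability tending to $1$. We write $x^+=\max(x,0)$, and $\log$ is the natural logarithm.

\subsection{The result}

Fix constants $\gamma>0$ and $C\in\mathbb N$. For each $n$, let $G_1,\dots,G_n$ be connected graphs with at least one edge, which may depend on $n$, such that for all $j$:
\begin{enumerate}
\item\label{cn1} $\Delta(G_j)\le C$, and
\item\label{cn2} $i(G_j)\ge n^{-\gamma}$.
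\end{enumerate}
Let $G=G_1\square\cdots\square G_n$, let $V$ be its vertex set and let $\bard$ be its average degree. Then $|V|\ge 2^n$, and all degrees of $G$ lie between $n$ and $Cn$. For $\eps>0$, let $y(\eps)$ be the unique solution in $(0,1)$ of $1-y=e^{-(1+\eps)y}$.

\begin{theorem}\label{main}
Fix $\eps\in(0,1)$.
\begin{enumerate}
\item[a)] If $p=(1-\eps)/\bard$, then a.a.s. $L_1(G_p)\le \exp\left(-\dfrac{\eps^2n}{9C^2}\right)|V|$.
\item[b)] If $p=(1+\eps)/\bard$, then for every constant $c_1<y(\eps)$, a.a.s. $L_1(G_p)\ge c_1|V|$.
\end{enumerate}
\end{theorem}

This is the main theorem of~\cite{Lic}, where part b) is stated for some $c_1=c_1(\eps,\gamma,C)>0$. The value $y(\eps)$ comes from~\cite{DEKK1}, where it is also shown to be optimal.

Part a) is a first moment computation. For part b), call a component small if its order is below a certain exponential bound and all its vertices have typical degree in $G$. A union of $n$ small components has a large edge boundary. By comparing two percolation parameters, we deduce that any $n$ given vertices all lie in small components with exponentially small probability. This one estimate shows both that the remaining components cover a constant proportion of $V$ and that they dominate almost all of $V$. There are few of them, so sprinkling merges them. Vertices of atypical degree need no further attention, because the merging step depends only on the number of components and not on their orders.

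Section~\ref{sec:prelim} collects three standard facts. Parts a) and b) are proved in Sections~\ref{sec:sub} and~\ref{sec:super}, and Section~\ref{sec:disc} explains how far the two conditions can be relaxed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic preliminaries}

\textbf{Concentration of the degrees:} Hoeffding's inequality~\cite{Hoe} states that a sum $X$ of $n$ independent random variables with values in $[0,C]$ satisfies $\PP(|X-\EE X|\ge t)\le 2\exp(-2t^2/(C^2n))$ for all $t>0$. The degree of a uniformly random vertex of $G$ is such a sum, with mean $\bard\ge n$. Hence, for every $\delta>0$, the set $B_\delta=\{v\in V: |\deg(v)-\bard|>\delta\bard\}$ satisfies
\begin{equation}\label{eq:B}
|B_\delta|\le 2\exp(-2\delta^2n/C^2)\,|V|.
\end{equation}

\subsection{Combinatorial preliminaries}

\textbf{Small sets span few edges:} Bounds of the following type go back to Harper~\cite{Har} for the hypercube; see~\cite{DEKK2} for product graphs.

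\begin{lemma}\label{lem:sparse}
Every non-empty set $A\subseteq V$ satisfies $e(A)\le C|A|\log_2|A|$.
\end{lemma}
\begin{proof}
We use induction on $|A|$, the case $|A|=1$ being trivial. Choose a coordinate $j$ that is not constant on $A$. Let $A_1$ consist of the vertices of $A$ where it takes its least frequent value, and let $A_2=A\setminus A_1$, so that $1\le|A_1|\le|A|/2$. An edge between $A_1$ and $A_2$ changes coordinate $j$, so there are at most $C|A_1|$ such edges. Thus
\[
e(A)\le C|A_1|(\log_2|A_1|+1)+C|A_2|\log_2|A_2|\le C|A|\log_2|A|.\qedhere
\]
\end{proof}

\noindent\textbf{Isoperimetry of products:} The next bound is due to Chung and Tetali~\cite{CT}. We include a proof for completeness.

\begin{lemma}\label{lem:iso}
We have $i(G)\ge\iota/2$, where $\iota=\min_j i(G_j)$.
\end{lemma}
\begin{proof}
Let $A\subseteq V$ with $|A|\le|V|/2$. Take two independent uniform vertices, and turn the first into the second by replacing one coordinate at a time. Step $j$ moves between two independent uniform vertices of a uniformly random line $L$ in direction $j$, that is, of one of the $|V|/m$ parallel copies of $G_j$, where $m=|V(G_j)|$. If $L$ has $a$ vertices in $A$, this step leaves $A$ with probability
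\[
\frac{a(m-a)}{m^2}\le\frac{\min(a,m-a)}{m}\le\frac{|\partial A\cap E(L)|}{\iota m}.
\]
Averaging over $L$ and summing over $j$, some step leaves $A$ with probability at most $|\partial A|/(\iota|V|)$. On the other hand, we start in $A$ and end outside $A$ with probability at least $|A|/(2|V|)$.
\end{proof}

\section{Proof of Theorem~\ref{main}~a) -- the subcritical regime}\label{sec:sub}

As in~\cite{Lic}, we distinguish the components that contain a vertex of atypical degree from the others. Counting paths bounds both kinds at once.

\begin{proof}[Proof of Theorem~\ref{main}~a)]
Let $B=B_\eps$. We have $p\deg(v)\le C$ for all $v$, and $p\deg(v)\le1-\eps^2$ for $v\notin B$. Let $R(v)$ be the set of endpoints of open paths that start at $v$ and avoid $B\setminus\{v\}$, including $v$ itself. The expected number of such paths of length $\ell\ge1$ is at most $C(1-\eps^2)^{\ell-1}$, so $\EE|R(v)|\le\chi:=1+C/\eps^2$.

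A component that meets $B$ is contained in $\bigcup_{v\in B}R(v)$. A component $K$ that avoids $B$ equals $R(v)$ for each $v\in K$, so $|K|^2\le\sum_{v\in V}|R(v)|$. Therefore
\[
L_1(G_p)\le\sum_{v\in B}|R(v)|+\Big(\sum_{v\in V}|R(v)|\Big)^{1/2}.
\]
By Jensen's inequality, \eqref{eq:B} and $|V|\ge2^n$,
\[
\EE L_1(G_p)\le\chi|B|+\sqrt{\chi|V|}\le\chi\big(2e^{-2\eps^2n/C^2}+2^{-n/2}\big)|V|.
\]
Since $(\log2)/2>1/9$, this is $o\big(e^{-\eps^2n/(9C^2)}|V|\big)$, and Markov's inequality completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}~b) -- the supercritical regime}\label{sec:super}

Our first lemma says that the cluster of a set $S$ is unlikely to have a large boundary relative to its order. It is a form of the classical duality between supercritical and subcritical branching (see~\cite{AS}), and comparing cluster probabilities at two parameters is an old device in percolation (see~\cite{Gri}). The closest estimate we know is in~\cite[Section~3.1]{DK}, where breadth-first search from a set of vertices gives an exponential bound for regular graphs.

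\begin{lemma}\label{lem:dual}
Let $p,\rho\in(0,1)$ and $\lambda=\log(1/\rho)/(1-\rho)$. Let $H$ be a graph, let $S\subseteq V(H)$, and let $K$ be the union of the vertex sets of the components of $H_p$ that meet $S$. Then
\[
\PP\big(p|\partial_H K|\ge\lambda|K|\big)\le\rho^{|S|}.
\]
\end{lemma}
\begin{proof}
Write $\PP_x$ for the law of $H_x$. Fix a set $A\supseteq S$ with $p|\partial A|\ge\lambda|A|$, and let $g(x)$ be the $\PP_x$-probability that every vertex of $A$ is joined to $S$ by an open path inside $A$. Then
\[
\PP_x(K=A)=g(x)(1-x)^{|\partial A|}.
\]
We compare both factors at $x=p$ and $x=\rho p$. Obtain $H_{\rho p}$ from $H_p$ by keeping each edge with probability $\rho$. If the event defining $g$ holds in $H_p$, it is witnessed by a forest with $|A|-|S|$ edges, and this forest is kept with probability $\rho^{|A|-|S|}$. Hence
\[
g(p)\le\rho^{|S|-|A|}g(\rho p).
\]
Next, $1-p\le(1-\rho p)(1-(1-\rho)p)\le(1-\rho p)e^{-(1-\rho)p}$, so
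\[
(1-p)^{|\partial A|}\le e^{-(1-\rho)\lambda|A|}(1-\rho p)^{|\partial A|}=\rho^{|A|}(1-\rho p)^{|\partial A|}.
\]
Multiplying gives $\PP_p(K=A)\le\rho^{|S|}\,\PP_{\rho p}(K=A)$. Now sum over $A$; the probabilities on the right add up to at most $1$.
\end{proof}

The second lemma is the sprinkling step. As in~\cite{AKS}, components are joined by short paths. In place of the usual union bound over partitions, we adapt the argument of Karger, Klein and Tarjan~\cite{KKT}, who showed that sampling the edges of an $h$-vertex graph with probability $q$ leaves at most $h/q$ edges between different components in expectation.

\begin{lemma}\label{lem:merge}
Let $H$ be a connected graph with at least one edge, let $F$ be a spanning subgraph of $H$, and let $W$ be a dominating set of $H$ that meets $h$ components of $F$. Then, for every $q\in(0,1/2]$,
\[
\EE\big(|W|-L_1(F\cup H_{2q})\big)^+\le\frac{4\Delta(H)\,h}{q^3\,i(H)}.
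\]
\end{lemma}
\begin{proof}
Set $f(v)=v$ for $v\in W$, and let $f(v)$ be a neighbour of $v$ in $W$ for $v\notin W$. Let every vertex \emph{select} each edge incident to it with probability $q$, all choices being independent. An edge is selected by some endvertex with probability at most $2q$, so we may assume that all selected edges belong to $H_{2q}$.

Start with $F'=F$ and with all vertices unmarked, and repeat the following step for as long as possible. Take an edge $uv$ of $H$ such that $u$ and $v$ are unmarked and $f(u)$ and $f(v)$ lie in different components of $F'$. Mark $u$ and $v$, reveal the edges they select, and add these edges to $F'$. Let $\tau$ be the number of steps.

The walk $f(u),u,v,f(v)$ has at most three edges, each incident to $u$ or $v$, and the selections of $u$ and $v$ were not revealed earlier. So, conditionally on the past, each step joins $f(u)$ to $f(v)$ with probability at least $q^3$. When this happens, the number of components of $F'$ meeting $W$ decreases, which can occur at most $h$ times. Thus $q^3\,\EE\tau\le h$.

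At the end, partition $V(H)$ into classes according to the component of $F'$ that contains $f(v)$. Every edge between two classes has a marked endvertex, so there are at most $2\Delta(H)\tau$ such edges. Fix a largest class. Every other class $A$ has at most $|V(H)|/2$ vertices, and so $|A|\le|\partial A|/i(H)$. Hence the other classes contain at most $4\Delta(H)\tau/i(H)$ vertices in total. The vertices of $W$ in the largest class all lie in one component of $F'\subseteq F\cup H_{2q}$, and the lemma follows by taking expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~b)]
Fix $c\in(0,y(\eps))$ with $c>c_1$, and set $\rho=1-c$ and $\lambda=\log(1/\rho)/(1-\rho)$. The function $x\mapsto-\log(1-x)/x$ is strictly increasing on $(0,1)$ and equals $1+\eps$ at $y(\eps)$, so $\lambda<1+\eps$. Fix $\delta>0$ with $(1+\eps)(1-2\delta)>\lambda$, let $n$ be large, and set
\[
q=n^{-2},\qquad p_1=p-2q,\qquad k=2^{\delta n/(2C)}/n.
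\]
Then $p_1\bard=1+\eps-o(1)$. We may assume that $G_p$ contains the union of independent copies of $G_{p_1}$ and $G_{2q}$.

Call a component of $G_{p_1}$ \emph{small} if it has at most $k$ vertices and avoids $B_\delta$. Let $T$ be the set of vertices in small components. Suppose that a set $S$ of $n$ vertices lies in $T$. Then the union $K$ of the components meeting $S$ has at most $nk$ vertices, each of degree at least $(1-\delta)\bard$ in $G$. By Lemma~\ref{lem:sparse},
\[
|\partial K|=\sum_{v\in K}\deg(v)-2e(K)\ge\big((1-\delta)\bard-\delta n\big)|K|\ge(1-2\delta)\bard\,|K|,
\]
so $p_1|\partial K|\ge\lambda|K|$. Lemma~\ref{lem:dual} therefore gives
\begin{equation}\label{eq:key}
\PP(S\subseteq T)\le\rho^n\qquad\text{for every }S\subseteq V\text{ with }|S|=n.
\end{equation}

We use \eqref{eq:key} twice. First, summing over $S$ gives $\EE\binom{|T|}{n}\le\rho^n\binom{|V|}{n}$. As in~\cite{SSS}, we apply Markov's inequality to this binomial moment. For $t=\lceil(\rho+n^{-1/2})|V|\rceil+n$,
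\[
\PP(|T|\ge t)\le\rho^n\binom{|V|}{n}\Big/\binom tn\le\left(\frac{\rho|V|}{t-n}\right)^n\le\left(\frac{\rho}{\rho+n^{-1/2}}\right)^n=o(1).
\]
Thus a.a.s. $|V\setminus T|\ge(c-o(1))|V|$. Second, let $Z$ be the set of vertices whose neighbours in $G$ all lie in $T$. Every vertex has at least $n$ neighbours, so $\EE|Z|\le\rho^n|V|$.

The set $W=(V\setminus T)\cup Z$ is dominating in $G$, and it meets $h\le|V|/k+|B_\delta|+|Z|$ components of $G_{p_1}$. By \eqref{eq:B} and the choice of $k$, we have $\EE h\le e^{-\alpha n}|V|$ for some constant $\alpha=\alpha(\delta,\rho,C)>0$. Condition on $G_{p_1}$, apply Lemma~\ref{lem:merge} with $H=G$ and $F=G_{p_1}$, and take expectations. Together with Lemma~\ref{lem:iso}, this yields
\begin{equation}\label{eq:final}
\EE\big(|W|-L_1(G_p)\big)^+\le\frac{4Cn\,\EE h}{q^3\,i(G)}\le\frac{8Cn^7e^{-\alpha n}}{\min_j i(G_j)}\,|V|=o(|V|).
\end{equation}
By Markov's inequality, a.a.s. $L_1(G_p)\ge|W|-o(|V|)\ge(c-o(1))|V|\ge c_1|V|$.
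\end{proof}

\section{Discussion and further questions}\label{sec:disc}

We have not reproved the uniqueness of the giant or the matching upper bound on its order, for which we refer to~\cite{DEKK1}. On the other hand, the proof allows either of the two conditions to be relaxed.

\begin{remark}
Condition~\ref{cn2} is used only in the last equality of \eqref{eq:final}. Hence Theorem~\ref{main} holds whenever $\min_j i(G_j)\ge e^{-o(n)}$. For a given $c_1<y(\eps)$, it is enough that $\min_j i(G_j)\ge e^{-\alpha n/2}$, where $\alpha>0$ depends only on $\eps$, $c_1$ and $C$. For the existence of the giant, this gives the improvement suggested in~\cite{CDE}.
\end{remark}

\begin{remark}
It is stated without proof in~\cite{Lic} that $C$ may grow like a small power of $n$. Keeping condition~\ref{cn2}, our proof works for $C\le n^a$ with any fixed $a<1/2$. Indeed, in part a) the factor $\chi=O(C)$ is absorbed because $n/C^2\ge n^{1-2a}$. In part b) we still have $p_1\bard=1+\eps-o(1)$, and $\EE h\le\exp(-\Omega(n^{1-2a}))|V|$, which suffices in \eqref{eq:final}.
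\end{remark}

Neither condition can be dropped altogether, as shown in~\cite{DEKK1} for the degrees and in~\cite{Lic} for the isoperimetric constants. The latter example has a factor with isoperimetric constant of order $2^{-2^n}$, which leaves a wide gap.

\begin{question}
Under condition~\ref{cn1}, does Theorem~\ref{main}~b) hold whenever $\min_j i(G_j)\ge\exp(-e^{o(n)})$?
\end{question}

\end{document}
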